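\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\gen}[1]{\langle #1\rangle}
\let\sub=\subseteq
\let\phi=\varphi

\title{The fundamental group of a surface with ends:\\
a Dehn--Nielsen--Baer theorem in infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the compact space $|\Sigma|$ formed by an orientable surface without boundary together with its ends is determined, up to homeomorphism, by its fundamental group. If $\Sigma$ is non-compact and has no planar ends, its extended mapping class group is the full outer automorphism group of $\pi_1(|\Sigma|)$. A version with boundary extends this Dehn--Nielsen--Baer theorem to all orientable surfaces of infinite type with countably many ends.
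\end{abstract}

\section{Introduction}

Our aim is to recover a non-compact surface $\Sigma$, and all its symmetries, from one abstract group: the fundamental group of its Freudenthal compactification~$|\Sigma|$. For a locally finite graph $G$, Diestel and Spr\"ussel~\cite{DS} described $\pi_1(|G|)$ by infinite words, and asked how interesting and varied such groups are. By a theorem of Eda~\cite{Eda}, they record exactly the homotopy type of~$|G|$. We show that in dimension two they record the homeomorphism type, and the mapping class group as well.

When $\Sigma$ is a closed orientable surface of positive genus, the Dehn--Nielsen--Baer theorem identifies its extended mapping class group $\Map(\Sigma)$ with $\Out(\pi_1(\Sigma))$. When $\Sigma$ is of infinite type, this fails. All such surfaces have the same fundamental group, the free group of countably infinite rank, and many of its automorphisms come from no homeomorphism. We prove that the theorem becomes true again once loops may pass through the ends.

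More precisely, let $\Sigma$ and $\Sigma'$ be non-compact orientable surfaces with neither boundary nor planar ends. Theorem~\ref{main} says that every isomorphism $\pi_1(|\Sigma|)\to\pi_1(|\Sigma'|)$ is induced by a homeomorphism $\Sigma\to\Sigma'$, unique up to isotopy. In particular,
$$\Map(\Sigma)\;\cong\;\Out\big(\pi_1(|\Sigma|)\big).$$
We assume neither that the isomorphism is continuous nor that it respects the ends or the subgroup~$\pi_1(\Sigma)$. Punctures can be included, even infinitely many. As in the classical theorem, we then treat them as boundary circles and require the isomorphism to preserve the boundary subgroups.

The simplest example is the surface of infinite genus with one end. Its compactification is the Hawaiian Earring with one 2-cell attached. Its group is the group $F_\infty$ of reduced infinite words of~\cite{DS}, on letters $a_1,b_1,a_2,b_2,\dots$, modulo the single relation
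$$[a_1,b_1]\,[a_2,b_2]\,[a_3,b_3]\cdots=1.$$
Thus every automorphism of this one-relator quotient of $F_\infty$ is geometric.

The closest earlier results are of two kinds. Conner and Eda~\cite{CE} and Eda~\cite{Eda} reconstruct one-dimensional Peano continua, or their homotopy types, from their fundamental groups. For surfaces, the known substitutes for the Dehn--Nielsen--Baer theorem start from more than a group. Das~\cite{Das} starts from a homotopy equivalence that is proper, and Dickmann, Hoganson and Kwak~\cite{DHK} compare mapping classes with proper homotopy equivalences of graphs. Hern\'andez Hern\'andez, Morales and Valdez~\cite{HMV1} and Bavard, Dowdall and Rafi~\cite{BDR} start from an isomorphism of curve graphs. We use this last result: our main task is to recover the curve graph of $\Sigma$ from the splittings of $\pi_1(|\Sigma|)$ over cyclic subgroups.

One of our tools also settles a question left open in~\cite{DS}, where it is suggested that $\pi_1(|G|)$ needs uncountably many relations unless it is free. Proposition~\ref{relations} shows that it needs continuum many.

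Section~\ref{basics} fixes terminology and states the results we quote. In Section~\ref{limits} we embed $\pi_1(|\Sigma|)$ in an inverse limit of fundamental groups of compact surfaces. Section~\ref{rigidity} derives our theorem from one main lemma, which is proved in Section~\ref{mainproof}.

\section{Terminology and basic facts}\label{basics}

A \emph{surface} is a connected, orientable, second countable 2-manifold whose boundary components are circles. It may have any number of these, from none to infinitely many. The Freudenthal compactification $|\Sigma|$ of a surface $\Sigma$ is compact, metrizable and path-connected, and homeomorphisms of surfaces extend to their compactifications.

Call an end of $\Sigma$ \emph{trivial} if it has a neighbourhood in $\Sigma$ of genus~0 that contains no boundary circle. By the classification of surfaces~\cite{Richards}, $|\Sigma|$~is a 2-manifold near a trivial end. Adding the trivial ends to $\Sigma$ therefore gives a surface with the same compactification and no trivial ends. We call $\Sigma$ \emph{admissible} if it is non-compact and has no trivial ends, so that every end is a limit of handles or of boundary circles.

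A \emph{curve} is a circle embedded in the interior of~$\Sigma$. It is \emph{essential} if it bounds no disc and is not parallel to a boundary circle. The \emph{curve graph} has the isotopy classes of essential curves as its vertices, two being adjacent if they have disjoint representatives. A curve or boundary circle $c$ defines a conjugacy class of cyclic subgroups of $\pi_1(|\Sigma|)$, and we write $\gen c$ for any one of them. The subgroups defined by boundary circles are \emph{peripheral}. An isomorphism between two such fundamental groups is \emph{type-preserving} if it maps the set of peripheral subgroups of the first onto that of the second. Without boundary, every isomorphism is type-preserving.

We write $\Map(\Sigma)$ for the group of isotopy classes of all homeomorphisms of the interior of~$\Sigma$, orientation-preserving or not. The isolated planar ends of the interior of an admissible surface correspond exactly to its boundary circles. A homeomorphism between the interiors of two admissible surfaces can therefore be isotoped, inside disjoint collars, so that it extends to the surfaces themselves. We always use such representatives.

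We quote two theorems about surfaces.

\begin{theorem}\label{classical}
Let $S$ be a compact surface with $\chi(S)\le-3$. Let $\psi$ be a type-preserving automorphism of $\pi_1(S)$ that maps $\gen c$ to a conjugate of itself for every essential curve~$c$. Then $\psi$ is inner.
\end{theorem}

Indeed, $\psi$ is induced by a homeomorphism, by the Dehn--Nielsen--Baer theorem~\cite[Ch.~8]{FM}. This homeomorphism fixes every vertex of the curve graph, and for $\chi(S)\le-3$ the group $\Map(S)$ acts faithfully on that graph~\cite{Luo}.

\begin{theorem}[\cite{BDR,HMV1,HMV2}]\label{curvegraph}
Let $\Sigma,\Sigma'$ be admissible surfaces. Every isomorphism between their curve graphs is induced by a homeomorphism $\Sigma\to\Sigma'$, whose restriction to the interiors is unique up to isotopy.
\end{theorem}

The cited papers prove this for all surfaces of infinite type without boundary, and we apply it to the interiors of $\Sigma$ and~$\Sigma'$.

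Groups act on trees without inversions. An element is \emph{elliptic} if it fixes a vertex. Otherwise it is \emph{hyperbolic}, and translates an axis $A_g$ by some distance $\ell(g)\ge1$. Given a base vertex $v$, put $|g|:=d(v,gv)$. We use the following standard facts~\cite{CM,Serre}.
\begin{enumerate}[(F1)]
\item If $g$ is elliptic, then $|g|=2\,d(v,\Fix g)$. If $g$ is hyperbolic, then $|g^k|=k\,\ell(g)+2\,d(v,A_g)$ for all $k\ge1$.
\item Let $y,z$ be elliptic with disjoint fixed trees, and let $[p,q]$ be the shortest path from $\Fix y$ to~$\Fix z$. Then $zy^{-1}$ is hyperbolic, its translation length is $2\,d(p,q)$, and its axis contains~$[p,q]$.
\item A map between trees that takes edges to edges, and does so injectively, is an embedding.
\end{enumerate}

Finally, we need to solve infinite systems of equations. The idea is Higman's~\cite{Higman}.

\begin{lemma}\label{equations}
Let $Y$ be a compact metric space, and let $Y_1\supseteq Y_2\supseteq\dots$ be closed subsets with intersection~$\{y\}$. For each $n$, let $s_n\in\pi_1(Y,y)$ be represented by a loop in~$Y_n$, and let $k_n$ be a positive integer. Then there are $u_1,u_2,\ldots\in\pi_1(Y,y)$ with $u_n=s_n\,u_{n+1}^{k_n}$ for all~$n$.
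\end{lemma}

\begin{proof}
Let $\sigma_n$ be a loop in $Y_n$ representing~$s_n$. For $n\le N$ define loops $\alpha_n^N$ as follows. The loop $\alpha_N^N$ is constant. For $n<N$, the loop $\alpha_n^N$ runs through $\sigma_n$ and then $k_n$ times through $\alpha_{n+1}^N$, on $k_n+1$ intervals of equal length. For $N'>N$, the loops $\alpha_n^N$ and $\alpha_n^{N'}$ agree except on intervals that both map into~$Y_N$. The diameters of the $Y_N$ tend to~0, so $\alpha_n^N$ converges uniformly as $N\to\infty$. Let $u_n$ be the class of the limit.
\end{proof}

\section{Limits of surface groups}\label{limits}

From now on $\Sigma$ is an admissible surface, and $\Gamma:=\pi_1(|\Sigma|)$.

Exhaust $\Sigma$ by compact connected subsurfaces $K_1\sub K_2\sub\dots$, each a neighbourhood of the previous one. We choose them so that the closure $U$ of every component of $\Sigma\setminus K_n$ is non-compact and meets $K_n$ in a single curve~$c_U$. (Cap off the boundary circles, and take a canonical exhaustion~\cite[Ch.~I]{AS} whose frontier curves avoid the caps.) We call these subsurfaces $U$ the \emph{$n$-regions}, and regard $\Sigma$ itself as the only 0-region.

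Given an $n$-region $U$, write $|U|$ for its closure in~$|\Sigma|$, and put $\Gamma_U:=\pi_1(|U|)$. For $m>n$, let $U^m$ be obtained from $|U|$ by collapsing $|V|$ to a point for every $m$-region $V\sub U$. Thus $U^m$ is the compact surface obtained from $U\cap K_m$ by capping off the curves~$c_V$. The map from $|\Sigma|$ to the inverse limit of the surfaces $\Sigma^m$ is a continuous bijection of compact Hausdorff spaces, so
$$|\Sigma|=\varprojlim\Sigma^m.$$

As $\Sigma$ has no trivial ends, every region has infinite genus or infinitely many boundary circles. Hence $\chi(U^m)$ decreases to $-\infty$ as $m$ grows. Passing to a subsequence of the $K_n$, we may assume that
\begin{equation}\label{chi}
\chi(\Sigma^1)\le-3\qquad\text{and}\qquad\chi(U^{n+1})<0\ \text{ for every $n$-region }U.
\end{equation}
In particular, for $n\ge1$ the curve $c_U$ is essential in~$\Sigma$. It has infinite order in $\pi_1(U^m)$ for all $m>n$, and hence in~$\Gamma_U$.

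The curves $c_V$ have product neighbourhoods in~$|\Sigma|$, so van Kampen's theorem gives the following for every $n$-region $U$ and $n<m<l$:
\begin{equation}\label{star}
\begin{minipage}[c]{0.82\textwidth}\em
$\Gamma_U$ is obtained from $\pi_1(U\cap K_m)$ by amalgamating $\Gamma_V$ along the infinite cyclic group $\gen{c_V}$, for each $m$-region $V\sub U$. The group $\pi_1(U^l)$ is obtained in the same way from $\pi_1(U\cap K_m)$ and the groups~$\pi_1(V^l)$.
\end{minipage}
\end{equation}
Hence $\pi_1(K_m)$ embeds both in $\Gamma$ and in~$\pi_1(\Sigma^{m+1})$, and $\pi_1(\Sigma)$ is a subgroup of~$\Gamma$. Moreover, the map $\Gamma\to\pi_1(\Sigma^m)$ is onto, and its kernel is the normal closure of the groups $\Gamma_V$ of the $m$-regions. We write $g_m$ for the image of $g\in\Gamma$ under this map.

Our first lemma is the analogue for surfaces of the embedding of $\pi_1(|G|)$ in a limit of free groups~\cite{DS}. Fischer and Guilbault~\cite{FG} proved results of this kind for limits of connected sums of closed manifolds. We include a proof for our setting.

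\begin{lemma}\label{embed}
If $g\in\Gamma$ and $g_m=1$ for all~$m$, then $g=1$.
\end{lemma}

\begin{proof}
For an $n$-region $U$, let $N_U$ be the intersection of the kernels of the maps $\Gamma_U\to\pi_1(U^m)$ with $m>n$. We have to show that $N_\Sigma$ is trivial. We first prove:
\begin{equation}\label{normal}
\begin{minipage}[c]{0.82\textwidth}\em
$N_U$ is the normal closure in $\Gamma_U$ of the groups $N_V$, where $V$ ranges over the $(n+1)$-regions in~$U$.
\end{minipage}
\end{equation}
Clearly $N_U$ contains this normal closure. By~\eqref{star}, the quotient of $\Gamma_U$ by the normal closure is the amalgam of $P:=\pi_1(U\cap K_{n+1})$ with the groups $\Gamma_V/N_V$ along the groups~$\gen{c_V}$. We must show that every element $x\ne1$ of this amalgam survives in some~$\pi_1(U^m)$. For $x\in P$ this follows from~\eqref{star}. Otherwise $x$ has a reduced form
$$x=p_0h_1p_1\cdots h_rp_r\qquad(r\ge1),$$
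where $p_i\in P$ and $h_i\in(\Gamma_{V_i}/N_{V_i})\setminus\gen{c_{V_i}}$, and where $p_i\notin\gen{c_{V_i}}$ whenever $V_i=V_{i+1}$.

Suppose that some $h\in\Gamma_V/N_V$ maps to a power of $c_V$ in $\pi_1(V^m)$ for infinitely many~$m$. Then it does so for all $m\ge n+2$. The exponent does not depend on~$m$, since $c_V$ has infinite order in each of these groups. Hence $h\in\gen{c_V}$, by the definition of~$N_V$. So for large $m$ no $h_i$ maps into~$\gen{c_{V_i}}$. The image of our expression for $x$ is then a reduced form in the amalgam~$\pi_1(U^m)$, and hence non-trivial. This proves~\eqref{normal}.

Now let $\alpha\colon\partial D\to|\Sigma|$ represent an element of~$N_\Sigma$, where $D$ is a disc. By~\eqref{normal}, $\alpha$~extends over $D$ minus finitely many disjoint holes, so that the boundary of each hole is mapped to a loop in $|V|$ representing an element of~$N_V$, for some 1-region~$V$. Apply~\eqref{normal} to each of these loops, inside its own~$|V|$, and continue. After $m$ steps, $\alpha$~is extended over $D$ minus finitely many holes. The boundary of each hole is mapped into $|V|$ for some $m$-region~$V$, and all later extensions into this hole have their values in~$|V|$.

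Compose the $m$th extension with the collapse $|\Sigma|\to\Sigma^m$. The result is constant on the boundary of every hole, and we extend it constantly over the hole to obtain a continuous map $f_m\colon D\to\Sigma^m$. These maps commute with the projections $\Sigma^{m+1}\to\Sigma^m$. They thus define a continuous map $D\to|\Sigma|$ extending~$\alpha$.
\end{proof}

The groups $\pi_1(\Sigma^m)$ are non-abelian free groups or fundamental groups of closed hyperbolic surfaces. They are torsion-free, and the centralizer $C(z)$ of every $z\ne1$ is infinite cyclic and \emph{malnormal}: it meets $gC(z)g^{-1}$ trivially unless $g\in C(z)$. These properties pass to~$\Gamma$.

\begin{lemma}\label{central}
The group $\Gamma$ is torsion-free, and the centralizer of every $z\ne1$ in $\Gamma$ is infinite cyclic and malnormal. If $c$ is a curve that bounds no disc, then $\gen c$ is its own centralizer.
\end{lemma}

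\begin{proof}
The first assertion follows from Lemma~\ref{embed}. Choose $m$ with $z_m\ne1$. For $k\ge m$, the infinite cyclic group $C(z_k)$ has non-trivial image in the torsion-free group~$\pi_1(\Sigma^m)$, and so maps to it injectively. By Lemma~\ref{embed}, $C(z)\to C(z_m)$ is injective too, and $C(z)$ is infinite cyclic.

If $y$ and $gyg^{-1}$ are non-trivial elements of~$C(z)$, then $g_k\in C(z_k)$ for all large~$k$. Hence $g\in C(z)$, by Lemma~\ref{embed}.

Finally, a curve $c\sub K_m$ that bounds no disc is non-contractible in~$\Sigma^{m+1}$. Being simple, it generates its centralizer in~$\pi_1(\Sigma^{m+1})$. As its centralizer in $\Gamma$ embeds in that group, it generates this too.
\end{proof}

\begin{lemma}\label{parallel}
Let $c,d$ be disjoint curves that bound no discs. If $\gen c$ and $\gen d$ are conjugate in~$\Gamma$, then $c\cup d$ bounds an annulus in~$\Sigma$.
\end{lemma}

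\begin{proof}
Choose $m$ so that $c$ and $d$ lie in the interior of~$K_m$. In $\Sigma^{m+1}$ they are non-contractible and, suitably oriented, freely homotopic. So they bound an annulus there~\cite{Epstein}. For every $m$-region~$V$, the surface $V^{m+1}$ is connected and avoids $c\cup d$. By~\eqref{chi} it has positive genus or contains a boundary circle of~$\Sigma$, so it cannot lie in this annulus. Hence the annulus lies in~$K_m$.
\end{proof}

\section{Realizing isomorphisms by homeomorphisms}\label{rigidity}

Let $c$ be an essential curve. By van Kampen's theorem, cutting $|\Sigma|$ along $c$ splits $\Gamma$ as an amalgam or an HNN extension over~$\gen c$. Let $T_c$ be the Bass--Serre tree of this splitting.

We wish to characterize these trees without reference to~$\Sigma$. Call a tree $T$ with an action of $\Gamma$ a \emph{curve tree} if it satisfies the following conditions:
\begin{enumerate}[(T1)]
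\item $\Gamma$ is transitive on the edges of $T$ and fixes no vertex;
\item the edge stabilizers are maximal cyclic subgroups that are not peripheral;
\item every peripheral subgroup fixes a vertex.
\end{enumerate}

\begin{lemma}\label{Tc}
Let $c,d$ be essential curves.
\begin{enumerate}[\rm(i)]
\item $\gen d$ fixes a vertex of $T_c$ if and only if $d$ is isotopic to a curve disjoint from~$c$.
\item $\gen c$ and $\gen d$ are conjugate in $\Gamma$ if and only if $c$ and $d$ are isotopic.
\item $T_c$ is a curve tree.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A curve disjoint from $c$ clearly fixes a vertex. For the converse, let $T_c^0$ be the Bass--Serre tree of the splitting of $\pi_1(\Sigma)$ along~$c$. The natural map $T_c^0\to T_c$ is given on edges by the injection $\pi_1(\Sigma)/\gen c\to\Gamma/\gen c$, so it is an embedding by~(F3). A curve that cannot be made disjoint from $c$ is hyperbolic on~$T_c^0$, and hence on~$T_c$.

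(ii) If $\gen d$ is conjugate to~$\gen c$, it fixes an edge of~$T_c$. By~(i) we may take $d$ disjoint from~$c$, and Lemma~\ref{parallel} applies. The converse is clear.

(iii) Some essential curve cannot be made disjoint from~$c$, so (T1) follows from~(i). Condition (T2) follows from Lemma~\ref{central} and from Lemma~\ref{parallel}, applied to $c$ and a curve parallel to a boundary circle. Condition (T3) holds because $c$ avoids the boundary.
\end{proof}

Our main lemma says that there are no other curve trees. We prove it in Section~\ref{mainproof}.

\begin{lemma}\label{mainlemma}
Every curve tree is equivariantly isomorphic to $T_c$ for some essential curve~$c$.
\end{lemma}

This will give us a homeomorphism that acts on the curves just as a given isomorphism does. Since $\Gamma$ is much larger than~$\pi_1(\Sigma)$, we still have to show that the two then agree on all of~$\Gamma$.

\begin{lemma}\label{inner}
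Let $\psi$ be a type-preserving automorphism of $\Gamma$ that maps $\gen c$ to a conjugate of itself for every essential curve~$c$. Then $\psi$ is inner.
\end{lemma}

\begin{proof}
We first show that $\psi(\Gamma_U)$ is conjugate to $\Gamma_U$ for every $m$-region $U$ with $m\ge1$. Put $T:=T_{c_U}$. Letting $g\in\Gamma$ act on $T$ as $\psi(g)$ gives a curve tree with the same edge stabilizers. By Lemmas~\ref{mainlemma} and~\ref{Tc}\,(ii), this tree is equivariantly isomorphic to~$T$. Hence $\psi$ permutes the vertex stabilizers of~$T$.

As $c_U$ separates~$\Sigma$, the vertices of $T$ form two orbits, and the stabilizers in the first of these are the conjugates of~$\Gamma_U$. Choose an essential curve $d\sub U$ not isotopic to~$c_U$. Then $\gen d$ fixes a vertex of the first orbit. If it also fixed one of the second, it would fix an edge. It would then be conjugate to $\gen{c_U}$ by Lemma~\ref{central}, contradicting Lemma~\ref{Tc}\,(ii). Since $\psi(\Gamma_U)$ contains a conjugate of~$\gen d$, it is thus the stabilizer of a vertex in the first orbit, as claimed.

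It follows that $\psi$ maps the kernel of $\Gamma\to\pi_1(\Sigma^m)$ onto itself, and induces an automorphism $\psi_m$ of~$\pi_1(\Sigma^m)$. The peripheral subgroups of $\pi_1(\Sigma^m)$ are the non-trivial images of those of~$\Gamma$, so $\psi_m$ is type-preserving. Every essential curve of $\Sigma^m$ is isotopic to a curve in~$K_m$, which is essential in~$\Sigma$. By \eqref{chi} and Theorem~\ref{classical}, therefore, $\psi_m$ is inner.

Let $z\in\Gamma$ be represented by a curve in $K_1$ that is essential in~$\Sigma^1$. Composing $\psi$ with an inner automorphism, we may assume that $\psi(\gen z)=\gen z$. Each $\gen{z_m}$ is a maximal cyclic subgroup of $\pi_1(\Sigma^m)$, and hence its own normalizer. So $\psi_m$ is conjugation by $z_m^{k(m)}$ for some integer~$k(m)$. The $\psi_m$ commute with the projections, and the groups $\pi_1(\Sigma^m)$ have trivial centre, so $k(m)=:k$ does not depend on~$m$. For every $g\in\Gamma$, the elements $\psi(g)$ and $z^kgz^{-k}$ now have the same image in every~$\pi_1(\Sigma^m)$. By Lemma~\ref{embed} they are equal.
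\end{proof}

We are ready for our main result. As usual, a homeomorphism induces an isomorphism of fundamental groups only up to conjugation.

\begin{theorem}\label{main}
Let $\Sigma$ and $\Sigma'$ be admissible surfaces.
\begin{enumerate}[\rm(i)]
\item Every type-preserving isomorphism $\pi_1(|\Sigma|)\to\pi_1(|\Sigma'|)$ is induced by a homeomorphism $\Sigma\to\Sigma'$.
\item The action of homeomorphisms on $\pi_1(|\Sigma|)$ defines an isomorphism from $\Map(\Sigma)$ onto the group of type-preserving outer automorphisms of~$\pi_1(|\Sigma|)$. If $\Sigma$ has no boundary, then $\Map(\Sigma)\cong\Out(\pi_1(|\Sigma|))$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\phi$ be such an isomorphism. Conditions (T1)--(T3) refer only to the group and its peripheral subgroups, so $\phi$ matches the curve trees of the two groups. By Lemmas~\ref{Tc} and~\ref{mainlemma}, there is thus a bijection $c\mapsto c'$ between the isotopy classes of essential curves of $\Sigma$ and of $\Sigma'$ such that $\phi$ carries $T_c$ to~$T_{c'}$. In particular, $\phi(\gen c)$ is conjugate to~$\gen{c'}$.

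Now $\gen d$ fixes a vertex of $T_c$ if and only if $\gen{d'}$ fixes a vertex of~$T_{c'}$. By Lemma~\ref{Tc}\,(i), our bijection is an isomorphism of curve graphs. By Theorem~\ref{curvegraph} it is induced by a homeomorphism $h\colon\Sigma\to\Sigma'$. The automorphism $h_*^{-1}\phi$ is then inner, by Lemma~\ref{inner}.

(ii) A homeomorphism of $\Sigma$ that is trivial in $\Map(\Sigma)$ fixes every vertex of the curve graph, so it induces an inner automorphism by Lemma~\ref{inner}. Our homomorphism is therefore well defined, and it is onto by~(i). A homeomorphism that induces an inner automorphism fixes every vertex of the curve graph, by Lemma~\ref{Tc}\,(ii). It is then trivial in~$\Map(\Sigma)$, by the uniqueness in Theorem~\ref{curvegraph}.
\end{proof}

\begin{corollary}\label{classification}
Let $\Sigma,\Sigma'$ be any surfaces without boundary. Then $\pi_1(|\Sigma|)$ and $\pi_1(|\Sigma'|)$ are isomorphic if and only if $|\Sigma|$ and $|\Sigma'|$ are homeomorphic.
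\end{corollary}

\begin{proof}
After adding the trivial ends, each surface is closed or admissible. The group of an admissible surface maps onto the groups~$\pi_1(\Sigma^m)$, whose ranks are unbounded, so it is not finitely generated. If the two groups are isomorphic, then either both surfaces are closed and the assertion is classical, or both are admissible and Theorem~\ref{main} applies.
\end{proof}

Admissible surfaces without boundary are classified by their end spaces, and every non-empty closed subset of the Cantor set occurs as such a space~\cite{Richards}. So there is exactly one group $\pi_1(|\Sigma|)$ for each homeomorphism type of these sets.

\begin{corollary}\label{countable}
Let $S$ be a surface of infinite type without boundary whose isolated planar ends are dense among its planar ends; for example, let $S$ have only countably many ends. Let $\Sigma$ be obtained from $S$ by replacing each isolated planar end with a boundary circle. Then the extended mapping class group of $S$ is the group of type-preserving outer automorphisms of~$\pi_1(|\Sigma|)$.
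\end{corollary}

\begin{proof}
The surface $\Sigma$ has interior~$S$. It is non-compact, and each of its ends is a limit of handles or of boundary circles. Apply Theorem~\ref{main}\,(ii).
\end{proof}

Some condition on the planar ends is necessary: if $S$ is a sphere minus a Cantor set, then $\pi_1(|S|)$ is trivial. We have not treated non-orientable surfaces.

Let us finish this section by returning to graphs. Following~\cite{DS}, call a subspace of $|G|$ \emph{standard} if it is closed, connected, and contains every edge whose interior it meets. The count of homomorphisms in the next proof goes back to Higman~\cite{Higman}; see also~\cite{CC}.

\begin{proposition}\label{relations}
Let $G$ be a connected locally finite graph, and let $H$ be a standard subspace of~$|G|$. If $\pi_1(H)$ is not free, then every presentation of it has at least $2^{\aleph_0}$ relations.
\end{proposition}

\begin{proof}
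We first show that there are only countably many homomorphisms $f\colon\pi_1(H)\to\Z$. Enumerate the edges of~$H$, and let $H_n$ be obtained from $H$ by deleting the interiors of the first~$n$. This space has finitely many components, all arc-connected~\cite{DK}. Hence $\pi_1(H)$ is the free product of their fundamental groups and a free group of finite rank. It thus suffices to show that every $f$ vanishes on all the loops in some~$H_n$.

If not, K\"onig's lemma gives nested components $Y_n$ of the $H_n$, each containing a loop with value $a_n\ne0$ under~$f$. Their intersection is a continuum of vertices and ends, so it is a single point, at which we may base these loops. Lemma~\ref{equations} then yields integers $x_n$ with
$$x_n=a_n+(|a_n|+2)\,x_{n+1}.$$
No two consecutive $x_n$ are both zero, and $|x_n|>|x_{n+1}|$ whenever $x_{n+1}\ne0$. So no $x_n$ is zero and their absolute values decrease forever, a contradiction.

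By~\cite{DS}, $\pi_1(H)$~contains~$F_\infty$, which has $2^{\aleph_0}$ elements. In a presentation with fewer than $2^{\aleph_0}$ relations, infinitely many generators would therefore occur in no relation. These could be mapped to $\Z$ arbitrarily, giving uncountably many homomorphisms.
\end{proof}

\section{Proof of Lemma~\ref{mainlemma}}\label{mainproof}

Let $T$ be a curve tree. Our proof has two parts. We first show that the groups of all sufficiently small regions fix vertices of~$T$. This confines the splitting to a compact subsurface, where in the second part we can realize it by a curve.

The first part uses infinite equations and a descent on lengths in the manner of Dudley~\cite{Dudley}. Bogopolski and Corson~\cite{BC} have results of this type for acylindrical actions of the Hawaiian Earring group; our trees allow a short direct argument. The second part adapts the classical proof that cyclic splittings of surface groups are geometric~\cite{ZVC}, using tracks as in~\cite{Dunwoody}.

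By (T2) and Lemma~\ref{central}, the stabilizer $C$ of an edge $e$ of $T$ is malnormal. If a non-trivial element fixes both $e$ and~$ge$, then $g\in C$ and hence $ge=e$. Together with (T1) this gives:
\begin{equation}\label{oneedge}
\text{\em A non-trivial element of $\Gamma$ fixes at most one edge of~$T$.}
\end{equation}

\begin{lemma}\label{sixth}
If $g\in\Gamma$ is hyperbolic and $y\in\Gamma$ is elliptic, then $g^6y$ is hyperbolic.
\end{lemma}

\begin{proof}
Suppose that $z:=g^6y$ is elliptic. As $zy^{-1}=g^6$ is hyperbolic, $\Fix y$ and $\Fix z$ are disjoint. Let $[p,q]$ be the shortest path from $\Fix y$ to~$\Fix z$, and put $\ell:=\ell(g)$. By~(F2), this path lies on the axis of $g$ and has length~$3\ell$. The point $yq=yz^{-1}q=g^{-6}q$ lies on the axis too, at distance $6\ell$ from $q$ and $3\ell$ from $p=yp$.

We may therefore identify the axis with the real line so that $p=0$, $q=3\ell$ and $g(t)=t+\ell$. Then $y(t)=-t$ for all $t\in[0,3\ell]$. Hence $y^{-1}gyg$ fixes $[0,2\ell]$ pointwise. This segment has at least two edges, so $y^{-1}gy=g^{-1}$ by~\eqref{oneedge}. As $C(g)$ is malnormal, $y$~commutes with~$g$. Thus $g^2=1$, which is impossible for a hyperbolic element.
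\end{proof}

\begin{lemma}\label{elliptic}
There is an $n\ge1$ such that $\Gamma_U$ fixes a vertex of $T$ for every $n$-region~$U$.
\end{lemma}

\begin{proof}
Let $\omega$ be an end, and let $W_n$ be the $n$-region with $\omega\in|W_n|$. We take $\omega$ as the base point for $\Gamma$ and for all the groups~$\Gamma_{W_n}$. Let us show that one of these groups consists of elliptic elements.

Suppose that every $\Gamma_{W_n}$ contains a hyperbolic element, and let $s_n$ be its sixth power. Put $k_n:=|s_n|+|s_{n+1}|+4$. By Lemma~\ref{equations} there are $u_n\in\Gamma$ with
$$u_n=s_n\,u_{n+1}^{k_n}\qquad\text{for all }n.$$

Let $k\ge1$. If $u$ is hyperbolic, then $|u^k|\ge|u|+k-1$ by~(F1). If $u\ne1$ is elliptic, then $u^k\ne1$, so $\Fix u^k$ has at most one edge by~\eqref{oneedge}. As it contains~$\Fix u$, we obtain $|u^k|\ge|u|-2$ from~(F1). This last inequality thus holds for every $u\in\Gamma$. Hence for all~$n$,
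\begin{equation}\label{always}
|u_n|\ \ge\ |u_{n+1}^{k_n}|-|s_n|\ \ge\ |u_{n+1}|-|s_n|-2.
\end{equation}
Let $I$ be the set of all $n$ for which $u_{n+1}$ is hyperbolic. For $n\in I$ we have the stronger estimate
$$|u_n|\ \ge\ |u_{n+1}|+k_n-1-|s_n|\ =\ |u_{n+1}|+|s_{n+1}|+3.$$
Combining this with \eqref{always} for $n+1$, we find that
\begin{equation}\label{descent}
|u_n|>|u_{n+1}|\quad\text{and}\quad|u_n|>|u_{n+2}|\qquad\text{for all }n\in I.
\end{equation}
If $u_{n+2}$ is elliptic, then $u_{n+1}$ is hyperbolic by Lemma~\ref{sixth}. So $I$ contains at least one of any two consecutive positive integers. By~\eqref{descent}, the non-negative integers $|u_n|$ with $n\in I$ then form an infinite strictly decreasing sequence, a contradiction.

Thus some $\Gamma_{W_n}$ consists of elliptic elements. By~(F2), the fixed trees of its elements meet pairwise, so any finitely many of them have a common vertex. By~\eqref{oneedge}, those of its non-trivial elements are finite. Hence $\Gamma_{W_n}$ fixes a vertex.

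We have shown that every end has a neighbourhood $|W|$ such that $\Gamma_W$ fixes a vertex. Finitely many of these neighbourhoods cover the compact set of ends. For large~$n$, every $n$-region lies in one of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mainlemma}]
Let $n$ be as in Lemma~\ref{elliptic}, and put $K:=K_n$. As covering space theory does not apply to~$|\Sigma|$, we replace it with a complex. For every $n$-region $U$ choose a connected CW-complex $Y_U$ with fundamental group $\Gamma_U$ that contains a circle representing~$c_U$, and glue it to $K$ along this circle. By~\eqref{star}, the resulting complex $Y$ has fundamental group~$\Gamma$. Let $\tilde Y$ be its universal cover.

Consider the components of the preimages in $\tilde Y$ of the complexes $Y_U$ and of the boundary circles of $\Sigma$ that lie in~$K$. These components are disjoint. The stabilizer of each fixes a vertex of~$T$, by Lemma~\ref{elliptic} or by~(T3). We may thus map them equivariantly to vertices of~$T$, each to a single vertex.

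Extend this to an equivariant map $f\colon\tilde Y\to T$ using a triangulation of~$K$: send the remaining vertices to vertices of~$T$, edges to paths, and triangles to the tripods spanned by the images of their corners. We can do this so that $f$ is transverse to the midpoints of the edges of~$T$. The preimage of these midpoints is then the lift of a finite set $L$ of disjoint curves in the interior of~$K$.

The lifts of the curves in $L$ are two-sided, and $\tilde Y$ is simply connected, so their dual graph is a tree. Our map $f$ induces an equivariant map from this tree to $T$ that takes edges to edges. The curves in $L$ that bound discs account only for finite pendant subtrees. Deleting these leaves an invariant subtree~$T^*$, which is dual to the set $L^*$ of the other curves in~$L$. As $\Gamma$ fixes no vertex of~$T$, the set $L^*$ is not empty.

For every $c\in L^*$, the group $\gen c$ fixes an edge of~$T$. The stabilizer of that edge is cyclic, so it equals $\gen c$ by Lemma~\ref{central}. By (T1) and~(T2), the groups $\gen c$ with $c\in L^*$ are therefore conjugate to each other and not peripheral. Hence these curves are essential, and by Lemma~\ref{parallel} any two of them bound an annulus in~$\Sigma$. Such an annulus lies in~$K$, since it cannot contain a region. So $L^*$ consists of parallel copies of one essential curve~$c$, and $T^*$ is a subdivision of~$T_c$.

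Let $e$ be an edge of~$T_c$, with stabilizer~$C$. In $T^*$ it is subdivided into a path that $C$ fixes pointwise. By~\eqref{oneedge}, this path is mapped into the unique edge $e'$ of $T$ fixed by~$C$. The two ends of $e$ cannot have the same image: the same would then hold for every edge of~$T_c$, and all the vertices of $T_c$ would map to one vertex fixed by~$\Gamma$. We thus obtain an equivariant map $T_c\to T$ that takes $e$ to~$e'$.

Both $e$ and $e'$ have stabilizer~$C$, and $\Gamma$ is transitive on the edges of both trees. So this map is bijective on edges, and by~(F3) it is an isomorphism.
\end{proof}

\end{document}
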